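\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathcal{P}}

\title[Non-contractible closed geodesics via Borsuk--Ulam]{A Borsuk--Ulam proof of the multiplicity of non-contractible closed geodesics on Finsler compact space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=S^n/\Gamma$ with $\Gamma$ finite abelian, and let $h\in\pi_1(M)$ have order $p\ge2$. Liu and Wang proved that a Finsler metric on $M$ with reversibility $\lambda$ and flag curvature
\[
\frac{4p^2}{(p+1)^2}\Big(\frac{\lambda}{\lambda+1}\Big)^2<K\le1
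\]
has at least $n-1$ closed geodesics of class $[h]$. We give a short finite-dimensional proof. A cyclic group of large prime order acts with a fixed point on the geodesic polygons of class $[h]$, and the theorem follows from the Borsuk--Ulam theorem for this group. The proof needs no equivariant cohomology, no Gromoll--Meyer theory and no knowledge of the homology of the loop space. The same construction yields the two other multiplicity bounds of Liu and Wang, including $2[\frac{n+1}{2}]$ for bumpy metrics.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $M=S^n/\Gamma$, where $n\ge2$ and $\Gamma$ is a finite abelian group of isometries acting freely on the round sphere. Fix an element $h\in\Gamma=\pi_1(M)$ of order $p\ge2$. This paper concerns the number of closed geodesics of a Finsler metric $F$ on $M$ in the free homotopy class $[h]$.

We write $K$ for the flag curvature of $F$ and $\lambda=\max\{F(-v)\mid F(v)=1\}$ for its reversibility. Loops are parametrized by $\R/\Z$, and those of Sobolev class $H^1$ in $[h]$ form the space $\Lambda_hM$. The length and energy of a loop are
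\[
L(\gamma)=\int_0^1F(\dot\gamma)\,dt,\qquad E(\gamma)=\frac12\int_0^1F(\dot\gamma)^2\,dt.
\]
Closed geodesics are the non-constant critical points of $E$, and the index of a closed geodesic $c$ is that of $E''(c)$. The metric is \emph{bumpy} if $\ker E''(c)=\R\dot c$ for every $c$. Each closed geodesic is an iterate $c^a(t)=c(at)$ of a \emph{prime} one. We identify prime closed geodesics that differ by a shift of the parameter, and call two closed geodesics \emph{distinct} if they are iterates of different prime ones. Thus the number of distinct closed geodesics of class $[h]$ is
\[
k_h=\#\{\text{prime closed geodesics having an iterate of class }[h]\}.
\]
Finally, $[x]$ denotes the integer part of a real number $x$.

Katok \cite{Kat73} found irreversible metrics on $S^n$ with only $2[\frac{n+1}{2}]$ prime closed geodesics; see also \cite{Zil83}. So one can only expect finite lower bounds in general. Rademacher \cite{Rad94,Rad07} obtained such bounds on positively curved simply connected manifolds by means of the Fadell--Rabinowitz index \cite{FR78}. For space forms, Taimanov \cite{Tai16} computed the rational $S^1$-equivariant cohomology of $\Lambda_hM$, and Liu, Long and Xiao \cite{LLX18} proved $k_h\ge2$ for bumpy metrics. Liu \cite{Liu17} carried Rademacher's method over to $\R P^n$, and Liu and Wang \cite{LW22} extended it to $S^n/\Gamma$. Later work includes \cite{Wan24}, which assumes an upper bound for $F$ in terms of the round metric, and \cite{DLW26}, which treats bumpy manifolds with fundamental group $\Z/2$.

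Our main purpose is to give an elementary proof of the first theorem of \cite{LW22}.

\begin{theorem}\label{T:1}
If $\frac{4p^2}{(p+1)^2}\big(\frac{\lambda}{\lambda+1}\big)^2<K\le1$, then $(M,F)$ has at least $n-1$ distinct closed geodesics of class $[h]$.
\end{theorem}

The method also gives Theorems 1.2 and 1.3 of that paper.

\begin{theorem}\label{T:2}
If $F$ is bumpy and $\big(\frac{4p}{2p+1}\big)^2\big(\frac{\lambda}{\lambda+1}\big)^2<K\le1$, then $(M,F)$ has at least $2[\frac{n+1}{2}]$ distinct closed geodesics of class $[h]$.
\end{theorem}

\begin{theorem}\label{T:3}
Suppose that $0<\delta\le K\le1$, and that $\delta>\big(\frac{\lambda}{\lambda+1}\big)^2$ if $n$ is odd. Then $(M,F)$ has at least $\big\lceil\frac{\sqrt\delta(\lambda+1)}{2\lambda}(n-1)\big\rceil$ distinct closed geodesics of class $[h]$.
\end{theorem}

The conditions $\lambda<\frac{p+1}{p-1}$ and $\lambda<\frac{2p+1}{2p-1}$ stated in \cite{LW22} follow from the respective pinching conditions. The geodesics counted there are the \emph{minimal} ones, which are not iterates of other closed geodesics of class $[h]$. Each prime geodesic counted by $k_h$ has such an iterate, so the statements above imply theirs. The result of \cite{LW22} on generic metrics is not treated here.

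\begin{remark}
The proof of Theorem \ref{T:1} in \cite{LW22} develops the Fadell--Rabinowitz index on $\Lambda_hM$. It controls the growth of this index through bumpy approximations and a comparison with Katok's metrics, and it locates the Morse indices of the minimax geodesics with Gromoll--Meyer critical modules.

We replace all of this by one observation. If $N$ is a prime not dividing $p$, then $h$ is an $N$-th power, so \emph{the group $\Z/N$ has a fixed point in $\Lambda_hM$}. Hence every sphere with a free $\Z/N$-action maps equivariantly to $\Lambda_hM$, by a constant map. A lower curvature bound lets us push such a sphere into the short loops. If there are few short closed geodesics, the short loops map equivariantly to a sphere of smaller dimension, contradicting the Borsuk--Ulam theorem.
\end{remark}

\begin{remark}
The ingredients are classical. Geodesic polygons go back to Birkhoff and Morse; see \cite{Mil63}. That a fixed point forces an infinite index is a familiar feature of equivariant index theories \cite{FR78,Ben81}. Step 2 in Section \ref{S:BU} is the Lusternik--Schnirelmann argument, in the form used for Krasnosel'skii's genus and Benci's index \cite{Ben81}. The return of high iterates to a torsion class was exploited in \cite{BTZ81}, and equivariant Morse theory for closed geodesics is due to Hingston \cite{Hin84}. The counting of iterates in Section \ref{S:Multi} follows the pattern of \cite{Rad07,Liu17,LW22} and rests, as it does there, on Rademacher's length estimate. The contribution of this paper is the use of the fixed point in place of the cohomological machinery, which we have not seen in earlier work on this problem.
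\end{remark}

Section \ref{S:Morse} recalls the standard facts that we need. Section \ref{S:BU} contains the main argument, and Section \ref{S:Multi} deduces Theorems \ref{T:1} and \ref{T:3}. Section \ref{S:Bumpy} is needed only for Theorem \ref{T:2}.

\section{Morse theory for closed geodesics}\label{S:Morse}

In this section and the next, $(M,F)$ is any compact connected Finsler manifold of dimension $n\ge2$, and $h\in\pi_1(M)$ is any element of finite order $p\ge2$.

Curvature enters through two estimates. The first is the Finsler version of Klingenberg's injectivity radius estimate, applied to the universal cover.

\begin{lemma}[{Rademacher \cite[Theorems 1 and 4]{Rad04}}]\label{L:length}
Suppose that $\pi_1(M)$ is finite and $0<K\le1$, with $K>\big(\frac{\lambda}{\lambda+1}\big)^2$ if $n$ is odd. Then every contractible closed geodesic has length at least $\pi\frac{\lambda+1}{\lambda}$.
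\end{lemma}

The second is the Morse--Schoenberg comparison.

\begin{lemma}\label{L:index}
If $K\ge\delta>0$ and $r\ge1$ is an integer, then a closed geodesic of length $L>r\pi/\sqrt\delta$ has index at least $r(n-1)$.
\end{lemma}

\begin{proof}
Parametrize the geodesic by arc length on $[0,L]$. Take parallel normal fields $e_1,\dots,e_{n-1}$ along it that are orthonormal for the fundamental tensor in the direction of the geodesic. The fields $\sin(a\pi t/L)e_i(t)$ with $1\le a\le r$ span a space of dimension $r(n-1)$. For $W\ne0$ in this space, the index form is at most
\[
\int_0^L\big(|W'|^2-\delta|W|^2\big)\,dt\le\Big(\frac{r^2\pi^2}{L^2}-\delta\Big)\int_0^L|W|^2\,dt<0.\qedhere
\]
\end{proof}

Next we recall the finite-dimensional model of the loop space; see \cite[\S16]{Mil63} and, for Finsler metrics, \cite{Rad92}. Let $d$ be the Finsler distance. There is $\rho>0$ such that geodesics of length at most $\rho$ are the unique minimizers between their endpoints and depend continuously on them. Moreover, on $\{d<\rho\}$ the function $d^2$ is $C^1$, and it is smooth off the diagonal.

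Given $A>0$ and an integer $m>A/\rho^2$, put
\[
f(x)=m\sum_{i\in\Z/m}d(x_i,x_{i+1})^2\qquad\text{for }x=(x_i)_{i\in\Z/m}\in M^m.
\]
If $f(x)<A$, there is a unique loop $\gamma_x$ with $\gamma_x(i/m)=x_i$ that is a minimizing geodesic between consecutive vertices, and $f(x)=2E(\gamma_x)$. The polygon space
\[
P=\{x\in M^m\mid f(x)<A,\ \gamma_x\in\Lambda_hM\}
\]
is a union of components of the open set $\{f<A\}$. From now on $f$ is regarded as a function on $P$. It has the following standard properties.
\begin{itemize}
\item[(P1)] The sets $\{f\le a\}$, $a<A$, are compact, and $f$ is invariant under cyclic relabeling of the vertices.
\item[(P2)] A point $x$ is critical if and only if $\gamma_x$ is a closed geodesic, and then $f(x)=L(\gamma_x)^2$. Every closed geodesic of class $[h]$ with $L^2<A$ arises in this way.
\item[(P3)] Near a critical point $x$ the function $f$ is smooth, and its Hessian at $x$ has the same index and nullity as $E''(\gamma_x)$.
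\end{itemize}
Here (P2) is the first variation formula. For (P3), consecutive vertices of a critical point are different because $h\ne1$. Also, the fields vanishing at the vertices form an $E''$-orthogonal complement of the broken Jacobi fields, on which $E''$ is positive definite.

We may assume that $f$ is smooth on all of $P$. Indeed, approximation in the strong $C^1$ topology gives a smooth $\tilde f$ that equals $f$ near the critical set, with $|\tilde f-f|<\frac12(A-f)$ on $P$ and $\|d\tilde f-df\|<\|df\|$ off the critical set. The norms come from the product of $m$ copies of a Riemannian metric on $M$. These conditions survive averaging over cyclic relabelings. The averaged function is less than $A$ and satisfies (P1)--(P3). We rename it $f$ and leave $P$ unchanged.

\begin{lemma}\label{L:push}
Let $\beta<A$ be a regular value of $f$, and suppose that all critical points with $f>\beta$ have index at least $\mu$. If $q<\mu$, then every map $(D^q,\partial D^q)\to(P,\{f\le\beta\})$ is homotopic, relative to $\partial D^q$, to a map into $\{f\le\beta\}$.
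\end{lemma}

\begin{proof}
This is the argument of \cite[\S22]{Mil63}. The image lies in $\{f\le a\}$ for some regular value $a\in(\beta,A)$. Make $f$ a Morse function on $f^{-1}[\beta,a]$ by a $C^2$-small perturbation supported in the interior. The new critical points are close to old ones, so their indices are at least $\mu$. Thus, up to homotopy, $\{f\le a\}$ is obtained from $\{f\le\beta\}$ by attaching cells of dimension at least $\mu$.
\end{proof}

\section{The Borsuk--Ulam theorem and non-contractible closed geodesics}\label{S:BU}

Let $N$ be a prime, and let $G=\Z/N$ have generator $\tau$. Let $\tau$ act on $\C^j$ as multiplication by $\zeta=e^{2\pi\sqrt{-1}/N}$. The action on the unit sphere $S^{2j-1}$ is free. We use the Borsuk--Ulam theorem in the following form \cite{Dol83}: \emph{if there is a continuous $G$-equivariant map $S^{2j-1}\to S^{2s-1}$, then $j\le s$.}

\begin{theorem}\label{T:key}
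Suppose that $k_h<\infty$. Let $b>0$, and let $j\ge1$ be an integer such that every closed geodesic of class $[h]$ longer than $b$ has index at least $2j$. Then the closed geodesics of class $[h]$ have at least $j$ different lengths in $(0,b]$.
\end{theorem}

\begin{proof}
Since $k_h<\infty$, only finitely many of these lengths lie in any bounded interval. Let $s$ be the number in $(0,b]$. By increasing $b$ slightly, without changing $s$, we may assume that $b$ is not one of them.

Choose a prime $N>p$ such that $NL(c)>b$ for each of the $k_h$ prime geodesics $c$. Choose $e\ge1$ with $eN\equiv1\pmod p$ and a smooth loop $\gamma$ representing $h^e$. Then $\sigma(t)=\gamma(Nt)$ is a loop of class $[h]$ with period $1/N$. Take $A>\max\{b^2,2E(\sigma)\}$. If $m$ is a sufficiently large multiple of $N$, the inscribed polygon $x^*=(\sigma(i/m))_i$ lies in $P$. Let $G$ act on $P$ by
\[
(\tau x)_i=x_{i+m/N}.
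\]
Then $f$ is invariant and \emph{$x^*$ is a fixed point}. The number $b^2$ is a regular value of $f$, and we put $X=\{f\le b^2\}$.

\medskip
\noindent\textbf{Step 1.} \emph{There is an equivariant map $S^{2j-1}\to X$.}

Lift a triangulation of $S^{2j-1}/G$ to $S^{2j-1}$, so that $G$ permutes the simplices freely. Start with the constant map $S^{2j-1}\to P$ with value $x^*$, which is equivariant. Suppose that an equivariant map sends the $(q-1)$-skeleton into $X$, where $0\le q\le2j-1$. Pick one $q$-simplex from each orbit. By Lemma \ref{L:push} with $\mu=2j$, we can deform the map on this simplex into $X$, relative to its boundary. Carry these deformations to the other $q$-simplices by $G$, and extend the resulting homotopy over the higher simplices, one orbit at a time. We obtain an equivariant map sending the $q$-skeleton into $X$. Induction on $q$ completes the step.

\medskip
\noindent\textbf{Step 2.} \emph{There is an equivariant map $X\to S^{2s-1}$.}

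By (P2), the critical set in $X$ consists of finitely many disjoint circles
\[
\big\{(c(u+ai/m))_i\ \big|\ u\in\R/\Z\big\},
\]
where $c$ is prime and $aL(c)\le b$. Our choice of $N$ gives $1\le a<N$, so there is an integer $a'$ with $aa'\equiv1\pmod N$. On such a circle $\tau$ acts by $u\mapsto u+a/N$, so the function $\phi=e^{2\pi\sqrt{-1}\,a'u}$ satisfies $\phi(\tau x)=\zeta\phi(x)$. Extend these functions continuously to $X$, and replace the extension by $\frac1N\sum_{l=0}^{N-1}\zeta^{-l}\phi(\tau^lx)$. This gives an equivariant function $\phi:X\to\C$ whose zero set $Z$ contains no critical point.

Let $\Phi_t$, $t\ge0$, be the negative gradient flow of $f$ on $X$ for the product metric. It commutes with $G$. Since $Z$ is compact, there is $\varepsilon>0$ such that
\begin{equation}\label{E:drop}
f(\Phi_1x)\le f(x)-2\varepsilon\qquad\text{for }x\in Z.
\end{equation}
By Step 1, $X$ is not empty. Its critical values are $\kappa_1<\dots<\kappa_s$, and $\kappa_1=\min f$. The gradient is bounded away from zero on compact sets without critical points. Hence there is $T>0$ such that
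\begin{equation}\label{E:flow}
\Phi_T(X)\subset\{f\le\kappa_s+\varepsilon\},\qquad
\Phi_T(\{f\le\kappa_\nu-\varepsilon\})\subset\{f\le\kappa_{\nu-1}+\varepsilon\}\quad(2\le\nu\le s).
\end{equation}
For $x\in X$ put $y_\nu=\Phi_{\nu(T+1)}(x)$, and define the equivariant map
\[
\Psi:X\to\C^s,\qquad\Psi(x)=\big(\phi(y_1),\dots,\phi(y_s)\big).
\]
If $\Psi(x)=0$, then all the $y_\nu$ lie in $Z$. Using \eqref{E:flow} and \eqref{E:drop} alternately, we get
\[
f(y_1)\le\kappa_s+\varepsilon,\quad f(y_2)\le\kappa_{s-1}+\varepsilon,\quad\dots,\quad f(y_s)\le\kappa_1+\varepsilon.
\]
Then $f(\Phi_1y_s)\le\kappa_1-\varepsilon$, which is impossible. So $\Psi/|\Psi|$ is the required map.

\medskip
The two steps give an equivariant map $S^{2j-1}\to S^{2s-1}$. Hence $s\ge j$.
\end{proof}

\section{Multiplicity results}\label{S:Multi}

We return to $M=S^n/\Gamma$ with $\Gamma$ abelian. It remains to bound the number of short iterates of one prime geodesic.

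\begin{lemma}\label{L:count}
Suppose that all contractible closed geodesics have length at least $\ell>0$. Then a prime closed geodesic $c$ has at most $\big[\frac b\ell+1-\frac1p\big]$ iterates of class $[h]$ and length at most $b$.
\end{lemma}

\begin{proof}
Let $g\in\Gamma$ be the class of $c$, and let $v$ be its order. Since $c^v$ is contractible, $vL(c)\ge\ell$. The iterates of class $[h]$, if there are any, are $c^{a+iv}$ with $i\ge0$, where $a$ is the least positive integer with $g^a=h$. From $g^{ap}=1$ we get $ap\ge v$. Therefore $L(c^{a+iv})\ge(i+\frac1p)\ell$, and the claim follows.
\end{proof}

Assume now the curvature hypothesis of Theorem \ref{T:3}, and put
\[
\ell=\pi\frac{\lambda+1}{\lambda},\qquad\theta=\frac{2\pi}{\ell\sqrt\delta}=\frac{2\lambda}{(\lambda+1)\sqrt\delta}.
\]

\begin{proposition}\label{P:count}
If $k_h<\infty$, then for every integer $r\ge1$,
\begin{equation}\label{E:count}
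k_h\Big[r\theta+1-\frac1p\Big]\ge r(n-1).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{L:index}, Theorem \ref{T:key} applies with $b=2r\pi/\sqrt\delta$ and $j=r(n-1)$. It gives at least $r(n-1)$ lengths in $(0,b]$. By Lemmas \ref{L:length} and \ref{L:count}, each prime geodesic accounts for at most $[r\theta+1-\frac1p]$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
We may assume $k_h<\infty$. Let $\delta=\min K$. Since $\frac{2p}{p+1}>1$, the hypothesis of Theorem \ref{T:3} holds. The pinching condition says that $\theta<1+\frac1p$, so $[\theta+1-\frac1p]\le1$. Now \eqref{E:count} with $r=1$ gives $k_h\ge n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
We may assume $k_h<\infty$. Divide \eqref{E:count} by $r$ and let $r\to\infty$. This gives $k_h\ge(n-1)/\theta$, and $k_h$ is an integer.
\end{proof}

\section{Bumpy metrics}\label{S:Bumpy}

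For Theorem \ref{T:2} we add a few ordinary homology classes of $\Lambda_hM$ to the sphere of Step 1. Homology is taken with coefficients in $\F=\Z/N$, where $N>|\Gamma|$ is prime; in particular $N$ is odd. Put
\[
D=\{n-1,\ 2(n-1),\ 3(n-1)\}\quad\text{for odd }n,\qquad D=\{2(n-1)\}\quad\text{for even }n.
\]
All elements of $D$ are even and lie in $[2,4n-6]$. The rational version of the next lemma is contained in \cite{Tai16}. We give a direct proof.

\begin{lemma}\label{L:hom}
$H_q(\Lambda_hM)\ne0$ for every $q\in D$.
\end{lemma}

\begin{proof}
We have $\Lambda_hM=\CP/\Gamma$, where $\Gamma$ acts freely on the space $\CP$ of $H^1$ curves $\gamma:\R\to S^n$ with $\gamma(t+1)=h\gamma(t)$. If $n$ is odd, $\Gamma$ lies in a torus of $SO(n+1)$, and this torus acts on $\CP$. If $n$ is even, $\Gamma=\{\pm1\}$ and $h=-1$ acts on $\CP$ as a shift of the parameter. In both cases $\Gamma$ acts by maps homotopic to the identity, so the transfer gives $H_*(\Lambda_hM)\cong H_*(\CP)$.

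Let $n$ be odd, and write $h=e^B$ with $B$ skew-symmetric. Then $\gamma(t)\mapsto e^{-tB}\gamma(t)$ identifies $\CP$ with the free loop space $\Lambda S^n$. For odd $n$ it is classical that $H_*(\Lambda S^n)\cong H_*(S^n)\otimes H_*(\Omega S^n)$; see \cite{Zil77}. This is nonzero in every degree divisible by $n-1$.

Let $n$ be even, and consider the round energy on $\CP$. Its critical points are the great circles of speed $(2i+1)\pi$, $i\ge0$. For each $i$ they form a copy $V_i$ of $SO(n+1)/SO(n-1)$, which has the $\F$-homology of $S^{2n-1}$. On normal fields the Hessian is
\[
\int_0^1\big(|W'|^2-(2i+1)^2\pi^2|W|^2\big)\,dt,\qquad W(t+1)=-W(t)\in\R^{n-1}.
\]
On tangential fields it is non-negative with a one-dimensional kernel. So $V_i$ is a nondegenerate critical manifold of index $2i(n-1)$. Its negative bundle is orientable, being homogeneous with connected isotropy group. Let $\CP_1$ be a regular sublevel set containing $V_0$ and $V_1$ but no other $V_i$. Then $H_{2n-2}(\CP_1,V_0)\cong\F$ and $H_{2n-3}(V_0)=0$, so $H_{2n-2}(\CP_1)\ne0$. The remaining $V_i$ have index at least $4n-4>2n-1$, so $H_{2n-2}(\CP)\cong H_{2n-2}(\CP_1)$.
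\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Assume $k_h<\infty$ and let $\delta=\min K$. By Lemma \ref{L:index} we can carry out the proof of Theorem \ref{T:key} with $b=4\pi/\sqrt\delta$, $j=2(n-1)$ and $N>|\Gamma|$. The pinching condition says that $2\theta<2+\frac1p$. By Lemmas \ref{L:length} and \ref{L:count}, $X$ therefore contains at most $2k_h$ critical circles.

By Step 2, $G$ acts freely on $X$. So $f$ descends to the compact manifold $Q=X/G$, whose boundary is the regular level $b^2$. Since $F$ is bumpy, the critical circles are nondegenerate by (P3). A small perturbation replaces each of them by two nondegenerate critical points of consecutive indices. The Morse inequalities give
\begin{equation}\label{E:upper}
\sum_{q\ \mathrm{even}}\dim H_q(Q)\le2k_h.
\end{equation}

We now bound this sum from below. For each $q\in D$, choose a cycle representing a nonzero class in $H_q(\Lambda_hM)$. We may take $A$ and $m$ so large that inscribing polygons moves these cycles into $P$ without changing their classes in $\Lambda_hM$. Then $H_q(P)\ne0$. Since $q<2j$, Lemma \ref{L:push} shows that $H_q(X)\to H_q(P)$ is onto. Thus $H_q(X)\ne0$ for $q\in D$.

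Put $S=S^{2j-1}$ and $Y=S/G$. Using the mapping cylinder of the map in Step 1, regard $S$ as a subspace of $X$ and $Y$ as a subspace of $Q$. The composite $Y\to Q\to S^{2s-1}/G\subset S^\infty/G$ classifies the covering $S\to Y$, so it is homotopic to the standard inclusion of the lens space. It is therefore injective on $H_q(Y)\cong\F$ for $0\le q<2j$, and the exact sequence of the pair gives
\begin{equation}\label{E:lower}
\dim H_q(Q)=1+\dim H_q(Q,Y)\qquad(0\le q<2j).
\end{equation}

Let $q\in D$. Since $H_q(S)=0$ and $H_q(X)\ne0$, we have $H_q(X,S)\ne0$. The chain complex $C=C_*(X,S)$ is free over $\F[G]=\F[\tau]/(\tau-1)^N$. It is filtered by the subcomplexes $(\tau-1)^iC$, $0\le i\le N$, and each successive quotient is isomorphic to $C_*(Q,Y)$. Hence $H_q(Q,Y)\ne0$, for otherwise $H_q(X,S)$ would vanish.

Summing \eqref{E:lower} over even $q$ and using \eqref{E:upper}, we obtain
\[
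2k_h\ge j+|D|=\begin{cases}2n+1,&n\text{ odd},\\2n-1,&n\text{ even}.\end{cases}
\]
So $k_h\ge n+1$ for odd $n$, and $k_h\ge n$ for even $n$.
\end{proof}

\end{document}
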